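\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norma}[1]{\Vert #1 \Vert}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[teo]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp extension on perturbed paraboloids]
{On the sharp extension inequality for perturbed paraboloids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B10}
\keywords{Fourier extension, optimal constants, extremizers, convolution of
singular measures, duality.}

\begin{abstract}
Oliveira e Silva and Quilodr\'an found the best constant in the $L^2\to L^4$
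extension inequality for a class of convex perturbations of the paraboloid in
$\R^3$, exhibited extremizing sequences, and showed that the constant is not
attained. We give a short, self-contained proof of their theorem by duality.
The inequality and its strictness come from a single substitution in one
variable, and sharpness comes from a single test function. No pointwise
information on the convolution of the underlying measure is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Most Fourier extension inequalities whose best constant is known live on
surfaces with many symmetries. The convex perturbations of the paraboloid
treated by Oliveira e Silva and Quilodr\'an \cite{OSQ} are a notable exception.
The aim of this note is to derive their main theorem from two short
computations.

\medskip
\noindent Let $\phi:\R^2\to\R$ be nonnegative and convex, and put
$\psi=|\cdot|^2+\phi$. The projection measure $\sigma$ on the graph of $\psi$
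is given by
\[\int_{\R^3} g\d\sigma=\int_{\R^2} g(y,\psi(y))\d y.\]
By Plancherel's Theorem, the $L^2\to L^4$ estimate for the extension operator
$f\mapsto\widehat{f\sigma}$ amounts to
\begin{equation}\label{conv}
\norma{f\sigma\ast f\sigma}_{L^2(\R^3)}\leq
\mathcal R_\phi^2\norma{f}_{L^2(\R^2)}^2,
\end{equation}
where $\mathcal R_\phi$ stands for the least admissible constant. Thus
$\mathcal R_\phi^4$ is the supremum of
\[Q(f):=\frac{\norma{f\sigma\ast f\sigma}_{L^2(\R^3)}^2}
{\norma{f}_{L^2(\R^2)}^4},\qquad 0\neq f\in L^2(\R^2).\]

\begin{define}
A nonzero $f\in L^2(\R^2)$ is an {\bf extremizer} for \eqref{conv} if
$Q(f)=\mathcal R_\phi^4$. A sequence $\{f_n\}$ in the unit ball of $L^2(\R^2)$
is {\bf extremizing} if
$\norma{f_n\sigma\ast f_n\sigma}_{L^2}\to\mathcal R_\phi^2$.
\end{define}

\noindent For $\phi=0$, Foschi \cite{F} and Hundertmark--Zharnitsky \cite{HZ}
showed that $\mathcal R_0^4=\frac\pi2$ and that Gaussians are extremizers. For
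a differentiable $\phi$, the role of the Gaussians is played by the functions
\begin{equation}\label{trial}
f_{a,b}(y):=e^{-a(\psi(y)-\psi(b)-\langle\nabla\psi(b),y-b\rangle)},
\qquad a>0,\ b\in\R^2.
\end{equation}
The result to be proved is \cite[Theorem 1.2]{OSQ}.

\begin{teo}[Oliveira e Silva--Quilodr\'an]\label{main}
Let $\phi\in C^2(\R^2)$ be nonnegative and strictly convex. Assume that either
\begin{itemize}
\item[(i)] the Hessian $H(\phi)$ vanishes at a point $y_0\in\R^2$, or
\item[(ii)] $H(\phi)(y_n)\to0$ along a sequence $\{y_n\}\subset\R^2$ with
$|y_n|\to\infty$.
\end{itemize}
Then \eqref{conv} holds for all $f\in L^2(\R^2)$, its optimal constant is
\[\mathcal R_\phi=\Big(\frac\pi2\Big)^{\frac14},\]
and it has no extremizers. The sequence $\{f_n/\norma{f_n}_{L^2}\}$ is
extremizing, where $f_n=f_{n,y_0}$ in case \emph{(i)}, and $f_n=f_{a_n,y_n}$ in
case \emph{(ii)}, for any sequence $\{a_n\}$ that grows sufficiently fast.
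\end{teo}

\noindent The proof in \cite{OSQ} follows Foschi's method, and so revolves
around the density of $\sigma\ast\sigma$. This density is computed and shown to
be continuous up to the boundary of its support
\cite[Proposition 2.1]{OSQ}. It is compared with its counterpart on the
paraboloid through an implicitly defined map, whose Jacobian has to be estimated
\cite[\S 3]{OSQ}. Its boundary values are then related to concentrating
sequences \cite[\S 4]{OSQ}. The survey \cite{FOS} outlines the same argument,
and the sequel \cite{OSQ2} extends it to higher convolution powers and to
curves. We are not aware of a different proof.

\medskip
\noindent We work instead with the composition operator
\[TG=G\circ\Phi,\qquad \Phi(y,z):=(y+z,\psi(y)+\psi(z)),\qquad y,z\in\R^2.\]
The definition of convolution says that $f\sigma\ast f\sigma=T^*(f\otimes f)$,
and the proof has two steps.
\begin{itemize}
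\item Polar coordinates in $y-z$ give
$\norma{TG}_{L^2}^2<\frac\pi2\norma{G}_{L^2}^2$ for every nonzero $G$. Hence
$Q(f)<\frac\pi2$ for every nonzero $f$.
\item The product $f_{a,b}\otimes f_{a,b}$ equals $TG$ for an explicit $G$ whose
norm does not depend on $\phi$. Hence $Q(f_{a,b})$ is bounded below in terms of
$a\norma{f_{a,b}}_{L^2}^2$ alone.
\end{itemize}
None of the three stages of the original proof is needed, nor is any discussion
of cases of equality.

\medskip
\noindent The ingredients have precedents. Estimating a convolution of singular
measures by a change of variables is classical; see \cite{Fe,BM,Ob}. For
$\phi=0$, the operator $TT^*$ is a multiple of the projection on which \cite{HZ}
is based. The first step is an integrated form of the bound
$\sigma\ast\sigma<\frac\pi2$, which \cite[Remark 2.3]{OSQ} notes can be read
off, as a weak comparison principle, from the formula for the density. The
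functions \eqref{trial} come from \cite{OSQ}. So does the idea of pairing with
an exponential, which is used in \cite[Lemma 6.1]{OSQ} to bound the constants in
certain weighted inequalities from below. What is new here is the observation
that this pairing is asymptotically exact on the functions \eqref{trial}, and
that in dual form the upper bound and its strictness need only a substitution on
the half-line.

\medskip
\noindent{\bf Overview.} In \S\ref{sec:dual} we estimate $T$ and identify the
convolution through its adjoint. Theorem \ref{main} is proved in
\S\ref{sec:proof}. The proof does not use \S\ref{sec:pointwise}, where we note
that the same substitution also yields the comparison principles of
\cite{OSQ,OSQ2}.

\medskip
\noindent{\bf A word on notation.} We write $\langle\cdot,\cdot\rangle$ for the
Euclidean inner product, $(\cdot,\cdot)$ for the inner product of $L^2$, and
$(f\otimes f)(y,z)=f(y)f(z)$. Surface measure on a unit sphere is denoted by
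$\d\omega$. Functions in $L^2$ are complex-valued and taken to be Borel. In
\S\ref{sec:dual} and \S\ref{sec:proof}, the function $\phi\in C^2(\R^2)$ is
nonnegative and strictly convex.

\section{On convolutions and duality}\label{sec:dual}

\begin{lemma}\label{key}
For every Borel function $G:\R^3\to\mathbb C$,
\[\int_{\R^4}|G\circ\Phi|^2\leq\frac\pi2\int_{\R^3}|G|^2,\]
and the inequality is strict if the right-hand side is positive and finite.
\end{lemma}

\begin{proof}
Write $y=\xi/2+r\omega$ and $z=\xi/2-r\omega$, with $\xi\in\R^2$, $r>0$ and
$\omega\in\mathbb S^1$. Then $\d y\d z=r\d r\d\omega\d\xi$ and
$\Phi(y,z)=(\xi,q(r))$, where, for fixed $\xi$ and $\omega$,
\[q(r)=\tfrac12|\xi|^2+2r^2+p(r),\qquad
p(r)=\phi(\xi/2+r\omega)+\phi(\xi/2-r\omega).\]
The function $p$ is even and strictly convex on $\R$, so $q'(r)>4r$ for $r>0$.
Therefore
\begin{align*}
4\int_{\R^4}|G\circ\Phi|^2
&=\int_{\R^2}\int_{\mathbb S^1}\int_0^\infty
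|G(\xi,q(r))|^2\,4r\d r\d\omega\d\xi\\
&\leq\int_{\R^2}\int_{\mathbb S^1}\int_0^\infty
|G(\xi,q(r))|^2\,q'(r)\d r\d\omega\d\xi
\leq2\pi\int_{\R^3}|G|^2,
\end{align*}
the last step being the substitution $\tau=q(r)$. Suppose that the last term is
positive and finite. If the first term vanishes, there is nothing more to prove.
Otherwise $G(\xi,q(r))\neq0$ on a set of positive measure, and the first
inequality is strict.
\end{proof}

\noindent By the lemma, $T$ respects equality almost everywhere, and is a
bounded operator from $L^2(\R^3)$ to $L^2(\R^4)$. For $f\in L^2(\R^2)$, the
convolution $f\sigma\ast f\sigma$ is by definition the measure that acts on
$G\in C_c(\R^3)$ by
\[G\mapsto\int_{\R^4}f(y)f(z)\,G(\Phi(y,z))\d y\d z.\]
It is thus the $L^2$ function $T^*(f\otimes f)$. In other words,
\begin{equation}\label{duality}
(f\sigma\ast f\sigma,G)=(f\otimes f,TG),\quad\text{for every }G\in L^2(\R^3).
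\end{equation}

\section{The optimal constant and the absence of extremizers}\label{sec:proof}

The lower bound for $\mathcal R_\phi$ rests on the following estimate.

\begin{lemma}\label{lower}
For every $b\in\R^2$,
\[\liminf_{a\to\infty}Q(f_{a,b})\geq\frac{2\pi}{\det H(\psi)(b)}.\]
\end{lemma}

\begin{proof}
Write $f=f_{a,b}=e^{-a\gamma}$, where
$\gamma(y)=\psi(y)-\psi(b)-\langle\nabla\psi(b),y-b\rangle$. Since $\phi$ lies
above its tangent plane at $b$, we have $\gamma(y)\geq|y-b|^2$, and in
particular $f\in L^2(\R^2)$. Consider the affine function
\[s(\xi,\tau)=\tau-2\psi(b)-\langle\nabla\psi(b),\xi-2b\rangle.\]
At a point $(\xi,\tau)=\Phi(y,z)$, it satisfies
\[s=\gamma(y)+\gamma(z)\geq|y-b|^2+|z-b|^2\geq\tfrac12|\xi-2b|^2.\]
Let $G=e^{-as}$ on the region $\{s\geq\frac12|\xi-2b|^2\}$, and $G=0$ elsewhere.
Then $TG=f\otimes f$, and
\[\norma{G}_{L^2}^2
=\int_{\R^2}\int_{|\xi-2b|^2/2}^\infty e^{-2as}\d s\d\xi=\frac{\pi}{2a^2}.\]
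By \eqref{duality},
$\norma{f}_{L^2}^4=(f\sigma\ast f\sigma,G)
\leq\norma{f\sigma\ast f\sigma}_{L^2}\norma{G}_{L^2}$, that is,
\[Q(f)\geq\frac2\pi\big(a\norma{f}_{L^2}^2\big)^2
=\frac2\pi\Big(\int_{\R^2}e^{-2a\gamma(b+u/\sqrt a)}\d u\Big)^2.\]
As $a\to\infty$, Taylor's formula gives
$2a\gamma(b+u/\sqrt a)\to\langle u,H(\psi)(b)u\rangle$ for each $u$. The last
integrand is dominated by $e^{-2|u|^2}$, so the integral tends to
$\pi/\sqrt{\det H(\psi)(b)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0\neq f\in L^2(\R^2)$ and $h=f\sigma\ast f\sigma$. If $h\neq0$, then
\eqref{duality} and Lemma \ref{key} give
\[\norma{h}_{L^2}^2=(f\otimes f,Th)\leq\norma{f}_{L^2}^2\norma{Th}_{L^2}
<\sqrt{\frac\pi2}\,\norma{f}_{L^2}^2\norma{h}_{L^2}.\]
Hence, whether or not $h$ vanishes,
\begin{equation}\label{strict}
Q(f)<\frac\pi2.
\end{equation}

\noindent In case (i), $\det H(\psi)(y_0)=4$, so Lemma \ref{lower} and
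\eqref{strict} imply $Q(f_{n,y_0})\to\frac\pi2$. In case (ii), Lemma \ref{lower}
provides numbers $A_n>0$ such that
\[Q(f_{a_n,y_n})\geq\frac{2\pi}{\det H(\psi)(y_n)}-\frac1n,
\quad\text{whenever }a_n\geq A_n.\]
Since $\det H(\psi)(y_n)\to4$, we get $Q(f_{a_n,y_n})\to\frac\pi2$ for every
such choice of $\{a_n\}$. In both cases, $\mathcal R_\phi^4=\frac\pi2$ and the
stated sequence is extremizing. By \eqref{strict}, there is no extremizer.
\end{proof}

\section{On the pointwise comparison principle}\label{sec:pointwise}

The comparison principle \cite[Theorem 1.3]{OSQ}, and its extension
\cite[Theorem 1.1]{OSQ2} to $k$-fold convolutions, are of interest in their own
right. They follow from the substitution used in Lemma \ref{key}.

\begin{prop}[\cite{OSQ,OSQ2}]
Let $d\geq1$ and $k\geq2$, and let $\phi\in C^1(\R^d)$ be nonnegative and
strictly convex. Denote by $\sigma$ and $\sigma_0$ the projection measures on
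the graphs of $\psi=|\cdot|^2+\phi$ and of $|\cdot|^2$. Then $\sigma^{\ast k}$
has a density, continuous on $\{\tau>k\psi(\xi/k)\}$ and zero elsewhere, and
\[\sigma^{\ast k}\big(\xi,k\psi(\xi/k)+t\big)
<\sigma_0^{\ast k}\big(\xi,|\xi|^2/k+t\big),
\quad\text{for all }\xi\in\R^d,\ t>0.\]
\end{prop}

\begin{proof}
Let $S$ be the unit sphere of the space $\{x\in(\R^d)^k:\sum_jx_j=0\}$, which
has dimension $m=d(k-1)$. If $m=1$, then $S$ carries counting measure. In the
coordinates $y_j=\xi/k+r\omega_j$, with $r>0$ and $\omega\in S$, Lebesgue measure
on $(\R^d)^k$ is $c\,r^{m-1}\d r\d\omega\d\xi$, where $c=c(d,k)$. Moreover,
$\sum_jy_j=\xi$ and $\sum_j\psi(y_j)=k\psi(\xi/k)+q(r)$, where now
\[q(r)=r^2+p(r),\qquad p(r)=\sum_j\phi(\xi/k+r\omega_j)-k\phi(\xi/k).\]
The function $p$ is strictly convex and $p(0)=p'(0)=0$, so $0<p(r)<rp'(r)$ for
$r>0$. The substitution $t=q(r)$ shows that $\sigma^{\ast k}$ is carried by
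$\{\tau>k\psi(\xi/k)\}$, where it has the density
\[\sigma^{\ast k}\big(\xi,k\psi(\xi/k)+t\big)
=c\int_S\frac{r^{m-1}}{q'(r)}\d\omega,\qquad r=q^{-1}(t);\]
compare \cite[Proposition 2.1]{OSQ2}. This is continuous in $(\xi,t)$, because
$q$ and $q'$ are jointly continuous in $(\xi,\omega,r)$ and $q'>0$ for $r>0$.
Finally, $r^2<t$ and
\[q'(r)^2>4r^2+4rp'(r)>4t.\]
The integrand is therefore smaller than $\frac12t^{m/2-1}$, which is its value
when $\phi=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BM} Jong-Guk Bak and David McMichael,
\newblock {\it Convolution of a measure with itself and a restriction theorem.}
\newblock Proc. Amer. Math. Soc. {\bf 125} (1997), no.~2, 463--470.

\bibitem{Fe} Charles Fefferman,
\newblock {\it Inequalities for strongly singular convolution operators.}
\newblock Acta Math. {\bf 124} (1970), 9--36.

\bibitem{F} Damiano Foschi,
\newblock {\it Maximizers for the Strichartz inequality.}
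\newblock J. Eur. Math. Soc. {\bf 9} (2007), no.~4, 739--774.

\bibitem{FOS} Damiano Foschi and Diogo Oliveira e Silva,
\newblock {\it Some recent progress on sharp Fourier restriction theory.}
\newblock Anal. Math. {\bf 43} (2017), no.~2, 241--265. arXiv:1701.06895.

\bibitem{HZ} Dirk Hundertmark and Vadim Zharnitsky,
\newblock {\it On sharp Strichartz inequalities in low dimensions.}
\newblock Int. Math. Res. Not. 2006, Art. ID 34080, 18 pp.

\bibitem{Ob} Daniel M. Oberlin,
\newblock {\it A uniform Fourier restriction theorem for surfaces in $\R^3$.}
\newblock Proc. Amer. Math. Soc. {\bf 132} (2004), no.~4, 1195--1199.

\bibitem{OSQ} Diogo Oliveira e Silva and Ren\'e Quilodr\'an,
\newblock {\it On extremizers for Strichartz estimates for higher order
Schr\"odinger equations.}
\newblock Trans. Amer. Math. Soc. {\bf 370} (2018), no.~10, 6871--6907.
arXiv:1606.02623.

\bibitem{OSQ2} Diogo Oliveira e Silva and Ren\'e Quilodr\'an,
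\newblock {\it A comparison principle for convolution measures with
applications.}
\newblock Math. Proc. Cambridge Philos. Soc. {\bf 169} (2020), no.~2, 307--322.
arXiv:1804.10463.

\end{thebibliography}
\end{document}
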